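\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Hypercyclic tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a tensor product $T_1\otimes\cdots\otimes T_d$ of operators on separable complex Fr\'echet spaces is hypercyclic. The answer is expressed in terms of the factors alone, and it is the same for all metrizable locally convex topologies between the injective and the projective one. We also describe the hypercyclic tensor products which fail the Hypercyclicity Criterion. It follows that $T\otimes T$ is hypercyclic if and only if $T\oplus T$ is, so that hypercyclicity does not pass to tensor squares. Another consequence is a characterization of the hypercyclic two-sided multiplications $K\mapsto AKB$ on the separable Banach ideals in which the finite rank operators are dense. This completes work of Mart\'inez-Gim\'enez and Peris, and of Bonet, Mart\'inez-Gim\'enez and Peris.
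\end{abstract}

\maketitle

\section{Introduction}

A continuous linear operator $T$ on a separable Fr\'echet space $X$ is \emph{hypercyclic} if some vector of $X$ has a dense orbit under $T$, and \emph{weakly mixing} if $T\oplus T$ is hypercyclic on $X\times X$. All spaces in this paper are complex, and $T^*$ denotes the adjoint of $T$ on the dual space $X^*$. In practice, hypercyclicity is nearly always checked by means of the \emph{Hypercyclicity Criterion}. It asks for dense subsets $D$, $D'$ of $X$, integers $n_k$ and maps $S_k:D'\to X$ such that
\[
T^{n_k}x\to0,\qquad S_ky\to0,\qquad T^{n_k}S_ky\to y\qquad(x\in D,\ y\in D').
\]
B\`es and Peris \cite{BP} proved that this criterion is equivalent to weak mixing. Herrero's problem, whether every hypercyclic operator is weakly mixing, was solved in the negative by de la Rosa and Read \cite{DR}, and Bayart and Matheron \cite{BM07} gave a counterexample on Hilbert space. The monographs \cite{BM09,GP} contain an account of these results.

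Herrero's problem concerns direct sums. The corresponding study of tensor products was begun in 2003 by Mart\'inez-Gim\'enez and Peris \cite{MP}. They proved that $T\otimes S$ is hypercyclic if $T$ satisfies the Hypercyclicity Criterion and $S$ satisfies, along the same sequence $(n_k)$, the weaker condition in which the two null sequences are only required to be bounded. They also showed that, if $I$ is the identity of a separable space of dimension at least $2$, then $T\otimes I$ is hypercyclic exactly when $T$ is weakly mixing.

One motivation comes from the dynamics of multiplications on spaces of operators, first considered by Chan \cite{Chan}. Indeed, the map $K\mapsto AKB$ acts on the finite rank operators as $A\otimes B^*$. In this way Bonet, Mart\'inez-Gim\'enez and Peris \cite{BMP} characterized the hypercyclic \emph{one-sided} multiplications on separable Banach ideals in which the finite rank operators are dense. For two-sided multiplications these methods yield sufficient conditions, as pointed out in \cite{GST}. Further sufficient conditions were found by Petersson \cite{Pet} for conjugations and by Weber \cite{Web} for semigroups, and a special class of multiplications on the compact operators is treated in \cite{IT}. As far as we know, the general problem has remained open, even on Hilbert space.

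\begin{question}\label{Q1}
For which operators $T$ and $S$ is $T\otimes S$ hypercyclic?
\end{question}

A tensor product can be completed in many inequivalent ways. For two Hilbert spaces one obtains, among others, the trace class, the Hilbert--Schmidt class and the compact operators. Gilmore \cite{Gil} found an elementary operator whose hypercyclicity depends on the ideal on which it acts, and asked for further examples. This leads to a second question.

\begin{question}\label{Q2}
Does the hypercyclicity of $T\otimes S$ depend on the completion?
\end{question}

Finally, there is the tensor analogue of Herrero's problem.

\begin{question}\label{Q3}
Is $T\otimes T$ hypercyclic whenever $T$ is? If not, for which $T$ is it hypercyclic?
\end{question}

We shall answer these three questions completely, for any number of factors. We first say which completions are allowed.

\begin{definition}\label{def-completion}
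Let $X_1,\dots,X_d$ be non-zero separable Fr\'echet spaces, and let $Z_0=X_1\otimes\cdots\otimes X_d$ be their algebraic tensor product. A \emph{tensor completion} of $Z_0$ is a Fr\'echet space $Z$ which contains $Z_0$ as a dense subspace and has the following properties:
\begin{itemize}
\item[(T1)] the map $(x_1,\dots,x_d)\mapsto x_1\otimes\cdots\otimes x_d$ is continuous into $Z$;
\item[(T2)] if the sets $E_i\subset X_i^*$ are equicontinuous, then the functionals $f_1\otimes\cdots\otimes f_d$, $f_i\in E_i$, extend to an equicontinuous family on $Z$.
\end{itemize}
\end{definition}

This covers the projective and the injective tensor products and, for Banach spaces, all reasonable crossnorms. The next definition is a sequential form of the blow-up/collapse condition of Godefroy and Shapiro \cite{GS}.

\begin{definition}\label{def-collapse}
Let $(A_k)$ be a sequence of operators on a Fr\'echet space $X$.
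\begin{enumerate}
\item We say that $(A_k)$ \emph{collapses} if for every $x\in X$ there are $x_k\to x$ with $A_kx_k\to0$.
\item We say that $(A_k)$ \emph{blows up} if for every $y\in X$ there are $x_k\to0$ with $A_kx_k\to y$.
\end{enumerate}
A family $(a_{i,k})_{1\leq i\leq d,\,k\geq1}$ of positive numbers is \emph{balanced} if $a_{1,k}\cdots a_{d,k}=1$ for every $k$.
\end{definition}

We consider two conditions on operators $T_i\in\LL(X_i)$, $1\leq i\leq d$.

\medskip
\noindent\textbf{(C1)} There are integers $n_k\geq0$ and two balanced families $(a_{i,k})$ and $(b_{i,k})$ such that, for every $i$,
\[
(a_{i,k}T_i^{n_k})_k\ \text{collapses}\qquad\text{and}\qquad(b_{i,k}T_i^{n_k})_k\ \text{blows up}.
\]

\noindent\textbf{(C2)} Up to a permutation of the factors, there are non-zero $g_i\in X_i^*$ and non-zero $\lambda_i\in\C$ with $T_i^*g_i=\lambda_ig_i$, $2\leq i\leq d$, such that $(\lambda T_1)\times\Theta\times\Theta$ is topologically transitive on $X_1\times Y\times Y$. Here $\lambda=\lambda_2\cdots\lambda_d$, and
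\[
Y_i=g_i^{-1}(1),\qquad Y=Y_2\times\cdots\times Y_d,\qquad\Theta(y_2,\dots,y_d)=(\lambda_2^{-1}T_2y_2,\dots,\lambda_d^{-1}T_dy_d).
\]

\begin{theoA}
Let $d\geq2$, let $T_i\in\LL(X_i)$, and let $Z$ be a tensor completion of $X_1\otimes\cdots\otimes X_d$ on which $T_1\otimes\cdots\otimes T_d$ extends to a continuous operator $R$.
\begin{enumerate}
\item $R$ is hypercyclic if and only if {\rm(C1)} or {\rm(C2)} holds.
\item $R$ is weakly mixing if and only if {\rm(C1)} holds.
\item $R$ is hypercyclic and not weakly mixing if and only if {\rm(C2)} holds with $\lambda T_1$ not weakly mixing.
\end{enumerate}
\end{theoA}

This answers Question \ref{Q1}. Since neither condition involves $Z$, it also gives a negative answer to Question \ref{Q2}. Condition (C2) is exceptional, as it fails as soon as two of the adjoints $T_i^*$ have no eigenvalue. It cannot be omitted, however, even for infinite dimensional Hilbert spaces (Example \ref{ex-C2}). The characterization of the hypercyclic two-sided multiplications is Corollary \ref{cor-ideal}.

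Our second result deals with Question \ref{Q3}, and also with symmetric tensor powers.

\begin{theoB}
Let $T$ be an operator on a non-zero separable Fr\'echet space $X$, let $d\geq2$, and let $Z$ be a tensor completion of $X^{\otimes d}$ on which $T^{\otimes d}$ extends to a continuous operator $R$. Let $Z_s$ be the closed linear span in $Z$ of the tensors $x^{\otimes d}$, $x\in X$. The following are equivalent:
\begin{enumerate}
\item $R$ is hypercyclic on $Z$;
\item the restriction of $R$ to $Z_s$ is hypercyclic;
\item $T$ satisfies the Hypercyclicity Criterion.
\end{enumerate}
\end{theoB}

Thus $T\otimes T$ is hypercyclic if and only if $T\oplus T$ is. Together with \cite{BM07}, this gives a hypercyclic operator on Hilbert space none of whose higher tensor powers is hypercyclic.

The substance of both theorems is the necessity of the conditions, which rests on two arguments. The first combines the Hahn--Banach Theorem with a choice of scalars. It shows that either the factors can be rescaled so that they all blow up, or there is an obstruction of the form $f_1\otimes\cdots\otimes f_d$. The second uses the fact that $R$ does not increase the rank of a tensor. Outside the exceptional case, this excludes any such obstruction along a sequence of iterates which carries a tensor of finite rank to a hypercyclic vector.

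\medskip
Section \ref{sec-suff} shows that (C1) and (C2) are sufficient. The converse statements are proved in Section \ref{sec-nec}. Section \ref{sec-app} derives Theorems A and B and the results on multiplication operators, and Section \ref{sec-open} lists a few problems.

\section{Sufficient conditions for a tensor product to be hypercyclic}\label{sec-suff}

In this section and the next one, $X_i$, $T_i$, $Z_0$, $Z$ and $R$ are as in Definition \ref{def-completion} and Theorem A. Note that $Z$ is separable, by (T1). Sequences $(n_k)$ of exponents are not assumed to be increasing.

\begin{theorem}\label{thm-suff}
If {\rm(C1)} holds, then $R$ is weakly mixing. If {\rm(C2)} holds, then $R$ is hypercyclic.
\end{theorem}

The first assertion is proved in the same way as the sufficient condition of \cite{MP}. We shall use three classical facts, which can all be found in \cite[Chapters 1--3]{GP}.

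\begin{itemize}
\item[(F1)] A continuous self-map $\Phi$ of a non-empty Polish space is \emph{topologically transitive} if for all non-empty open sets $U,V$ there is $n\geq0$ with $\Phi^n(U)\cap V\neq\emptyset$. Equivalently, for every pair $(x,y)$, or only for a dense set of pairs, there are $n_k\geq0$ and $x_k\to x$ with $\Phi^{n_k}x_k\to y$. The points with dense orbit then form a dense $G_\delta$ set. An operator is hypercyclic if and only if it is topologically transitive.
\item[(F2)] The adjoint of a hypercyclic operator has no eigenvalue.
\item[(F3)] An operator $T$ is weakly mixing if and only if it satisfies the Hypercyclicity Criterion \cite{BP}. This happens if and only if, for all non-empty open sets $U,V$ and every open neighbourhood $W$ of $0$, there is $n$ such that $T^n(U)\cap W\neq\emptyset$ and $T^n(W)\cap V\neq\emptyset$ \cite{BG,Leon}.
\end{itemize}

The \emph{limit graph} of a sequence $(A_k)$ of operators on $X$ is
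\[
\G(A_k)=\{(x,y)\in X\times X:\ \text{there are }x_k\to x\text{ with }A_kx_k\to y\}.
\]
Thus $(A_k)$ collapses when $X\times\{0\}\subset\G(A_k)$, and blows up when $\{0\}\times X\subset\G(A_k)$. The limit graph can only grow when we pass to a subsequence.

\begin{lemma}\label{lem-graph}
Let $A_k$ and $T$ be operators on a separable Fr\'echet space $X$.
\begin{enumerate}
\item $\G(A_k)$ is a closed linear subspace of $X\times X$. It is invariant under $T\oplus T$ if $T$ commutes with every $A_k$.
\item If $(A_k)$ collapses and $0<c_k\leq1$, then $(c_kA_k)$ collapses. If $(A_k)$ blows up and $c_k\geq1$, then $(c_kA_k)$ blows up.
\item $T$ is weakly mixing if and only if some sequence $(T^{n_k})$ both collapses and blows up.
\item Suppose that, for every non-empty open set $U$ and every open neighbourhood $W$ of $0$, there is a sequence $(T^{n_k})$ which blows up and whose limit graph meets $U\times W$. Then $T$ is weakly mixing.
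\item If $(s_{i,k})$ is balanced and $(x_i,y_i)\in\G(s_{i,k}T_i^{n_k})$ for every $i$, then
\[
(x_1\otimes\cdots\otimes x_d,\ y_1\otimes\cdots\otimes y_d)\in\G(R^{n_k}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\G(A_k)$ consists of the points whose distance to the graph of $A_k$ tends to $0$. These distance functions are $1$-Lipschitz, so the set is closed. The rest of (1) is immediate. In (2), keep the vectors $x_k$ in the first case and replace them by $x_k/c_k$ in the second.

Under the assumption of (4), and for any non-empty open $V$, the exponent $n=n_k$ has the property required in (F3) when $k$ is large. This proves (4), and also the ``if'' part of (3). The ``only if'' part follows from the Hypercyclicity Criterion and the closedness of the limit graph. Finally, (5) follows from (T1), because $R^{n_k}$ agrees with $\bigotimes_i(s_{i,k}T_i^{n_k})$ on $Z_0$.
\end{proof}

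We also need \emph{slice maps}. Given an index $j$ and functionals $\varphi_i\in X_i^*$, $i\neq j$, define $Q_\varphi:Z_0\to X_j$ by
\[
Q_\varphi(x_1\otimes\cdots\otimes x_d)=\Big(\prod_{i\neq j}\varphi_i(x_i)\Big)x_j.
\]
If $p$ is a continuous seminorm on $X_j$, then $p(Q_\varphi z)$ is the supremum of $|(\varphi_1\otimes\cdots\otimes\varphi_d)(z)|$ over all $\varphi_j\in X_j^*$ with $|\varphi_j|\leq p$. By (T2), $Q_\varphi$ therefore extends continuously to $Z$, and these extensions are equicontinuous when the $\varphi_i$ range over equicontinuous sets. Pointwise convergent sequences in $X_i^*$ are equicontinuous, by the Banach--Steinhaus Theorem. As $Z_0$ is dense, we get
\begin{equation}\label{eq-slice}
Q_{\varphi^k}z_k\to Q_\varphi z\quad\text{whenever }z_k\to z\text{ and }\varphi_i^k\to\varphi_i\text{ pointwise for every }i\neq j.
\end{equation}

Suppose that $T_i^*g_i=\lambda_ig_i$ with $g_i\neq0$ and $\lambda_i\neq0$ for $2\leq i\leq d$. Replacing $T_1$ by $\lambda T_1$, and $T_i$ by $\lambda_i^{-1}T_i$ for $i\geq2$, does not change $R$. After this replacement $T_i^*g_i=g_i$ for $i\geq2$, and we say that the factors are \emph{normalized}. In that situation we write $x\otimes y=x\otimes y_2\otimes\cdots\otimes y_d$ for $x\in X_1$ and $y\in Y$, and we denote by $Q:Z\to X_1$ the slice map defined by $g_2,\dots,g_d$. Then
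\begin{equation}\label{eq-Q}
QR=T_1Q\qquad\text{and}\qquad Q(x\otimes y)=x\quad(x\in X_1,\ y\in Y).
\end{equation}
In particular, $T_1$ is hypercyclic if $R$ is, and weakly mixing if $R$ is.

\begin{proof}[Proof of Theorem \ref{thm-suff}]
Assume (C1). By Lemma \ref{lem-graph}(5), the closed subspace $\G(R^{n_k})$ contains $(z,0)$ and $(0,z)$ for every elementary tensor $z$. Hence it is equal to $Z\times Z$, and $R$ is weakly mixing.

Now assume (C2), with normalized factors. The maps $T_1$, $T_1\times\Theta$ and $\Theta\times\Theta$ are topologically transitive. Fix $(h,h')\in Y\times Y$ with dense orbit under $\Theta\times\Theta$.

The tensors $u\in Z_0$ for which $Qu$ is hypercyclic for $T_1$ are dense in $Z$. Indeed, any $u_0\in Z_0$ is approximated by $u_0+(x-Qu_0)\otimes h$, with $x$ hypercyclic and close to $Qu_0$. Let $u,v$ be two such tensors, and put $x=Qu$, $x'=Qv$. By (F1) it suffices to find $(n_k)$ with $(u,v)\in\G(R^{n_k})$.

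Since $T_1\times\Theta$ is transitive, there is $(n_k)$ such that $(x,x')\in\G(T_1^{n_k})$ and $(h_i,h_i')\in\G(T_i^{n_k})$ for $i\geq2$. By Lemma \ref{lem-graph}(1) and the choice of $(h,h')$, we have $Y_i\times Y_i\subset\G(T_i^{n_k})$. So, by Lemma \ref{lem-graph}(1) and (5),
\[
(T_1^nx\otimes y,\ T_1^nx'\otimes y')\in\G(R^{n_k})\qquad(n\geq0,\ y,y'\in Y).
\]
Take differences of such pairs and use the density of the orbits of $x$ and $x'$. We find that $\G(R^{n_k})$ contains
\[
(w\otimes y-w\otimes h,\ 0)\quad\text{and}\quad(0,\ w\otimes y-w\otimes h)\qquad(w\in X_1,\ y\in Y).
\]
Each $Y_i$ spans $X_i$, so $u$ is a finite sum $\sum_lw_l\otimes y^l$ with $y^l\in Y$, and $\sum_lw_l=x$ by \eqref{eq-Q}. Thus $(u-x\otimes h,0)\in\G(R^{n_k})$. In the same way $(0,v-x'\otimes h)\in\G(R^{n_k})$. Adding these two pairs to $(x\otimes h,x'\otimes h)$ gives $(u,v)\in\G(R^{n_k})$.
\end{proof}

\section{Characterizations independent of the completion}\label{sec-nec}

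We shall use without further mention that every $T_i$ has dense range when $R$ is hypercyclic. Otherwise $R^*$ would vanish at a non-zero functional $f_1\otimes\cdots\otimes f_d$, contrary to (F2).

\subsection{Weakly mixing tensor products}

Recall that $R$ is \emph{mixing} if, for all non-empty open sets $U,V$, the set $R^n(U)$ meets $V$ for all large $n$. This means that $\G(R^k)=Z\times Z$.

\begin{theorem}\label{thm-wm}
The operator $R$ is weakly mixing if and only if {\rm(C1)} holds. It is mixing if and only if {\rm(C1)} holds with $n_k=k$.
\end{theorem}

The proof is by duality. For a sequence $(A_k)$ of operators on $X$, let $\G^*(A_k)$ be the set of pairs $(f,f')\in X^*\times X^*$ for which there are $f_k\in X^*$ with
\[
f_k\to f\quad\text{and}\quad A_k^*f_k\to f'\quad\text{pointwise on }X.
\]
This set, too, can only grow when we pass to a subsequence.

\begin{lemma}\label{lem-dual}
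Let $(A_k)$ be a sequence of operators on a Fr\'echet space $X$.
\begin{enumerate}
\item If $(x,y)\in\G(A_k)$ and $(f,f')\in\G^*(A_k)$, then $f(y)=f'(x)$.
\item If $T$ commutes with every $A_k$, then $\G^*(A_k)$ is invariant under $T^*\oplus T^*$.
\item If $(s_{i,k})$ is balanced and $(f_i,f_i')\in\G^*(s_{i,k}T_i^{n_k})$ for every $i$, then
\[
(f_1\otimes\cdots\otimes f_d,\ f_1'\otimes\cdots\otimes f_d')\in\G^*(R^{n_k}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to the limit in $f_k(A_kx_k)=(A_k^*f_k)(x_k)$, using the equicontinuity of $(f_k)$ and $(A_k^*f_k)$. Part (2) is clear. For (3), let $(f_{i,k})_k$ be a sequence associated with $(f_i,f_i')$. Then
\[
(R^{n_k})^*\bigotimes_if_{i,k}=\bigotimes_i\big(s_{i,k}T_i^{*n_k}f_{i,k}\big).
\]
The two sequences of tensor products converge pointwise on $Z_0$ to the required limits. They are equicontinuous by (T2), so they converge pointwise on $Z$.
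\end{proof}

The next lemma is our main tool. It does not involve $Z$. We shall also apply it with $d=1$, in which case the only balanced family is the constant family $1$.

\begin{lemma}\label{lem-alt}
Let $d\geq1$, let $T_1,\dots,T_d$ be operators with dense range on separable Fr\'echet spaces $X_1,\dots,X_d$, and let $(n_k)$ be a sequence of non-negative integers.
\begin{enumerate}
\item Suppose that there is no balanced family $(b_{i,k})$ for which all the sequences $(b_{i,k}T_i^{n_k})_k$ blow up. Then, after passing to a subsequence of $(n_k)$, there are a balanced family $(s_{i,k})$ and pairs $(f_i,f_i')\in\G^*(s_{i,k}T_i^{n_k})$ with $f_i\neq0$ for every $i$.
\item The same holds with ``collapse'' in place of ``blow up'', and $f_i'\neq0$ in place of $f_i\neq0$.
\end{enumerate}
\end{lemma}

Its proof is given in Paragraph \ref{par-alt}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thm-wm}]
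We saw in the proof of Theorem \ref{thm-suff} that $\G(R^{n_k})=Z\times Z$ if (C1) holds along $(n_k)$. By Lemma \ref{lem-graph}(3), it remains to prove the converse. So let $\G(R^{n_k})=Z\times Z$; in particular $R$ is hypercyclic. Let $(f_i,f_i')\in\G^*(s_{i,k}T_i^{n_k})$ for some subsequence and some balanced family. Lemma \ref{lem-dual}, applied to the pairs $(0,z)$ and $(z,0)$, gives
\[
f_1\otimes\cdots\otimes f_d=0\qquad\text{and}\qquad f_1'\otimes\cdots\otimes f_d'=0.
\]
Hence one of the $f_i$ and one of the $f_i'$ vanish. By Lemma \ref{lem-alt}, the two balanced families required in (C1) exist.
\end{proof}

\begin{remark}
The sufficient condition of \cite{MP} is not necessary, even if one allows the iterates of the two factors to be multiplied by $c_k^{-1}$ and $c_k$. Let $B_0$ be the backward shift on $\ell^2$, let $T_1=2B_0$, and let $T_2=\operatorname{diag}(1,2)$ on $\C^2$. Then (C1) holds with $n_k=k$, $a_{2,k}=3^{-k}$ and $b_{2,k}=(3/2)^k$. On the other hand, if $n_k\to\infty$, no sequence $(c_kT_2^{n_k})$ is bounded together with its inverses.
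\end{remark}

\subsection{Hypercyclic tensor products which are not weakly mixing}

\begin{theorem}\label{thm-nwm}
The operator $R$ is hypercyclic and not weakly mixing if and only if {\rm(C2)} holds with $\lambda T_1$ not weakly mixing.
\end{theorem}

The proof splits into three cases, each of which is covered by one lemma.

\begin{lemma}\label{lem-case1}
If $R$ is hypercyclic and two of the adjoints $T_i^*$ have no eigenvalue, then $R$ is weakly mixing.
\end{lemma}

\begin{lemma}\label{lem-case2}
Suppose that the factors are normalized. If $R$ is hypercyclic and $T_1$ is weakly mixing, then $R$ is weakly mixing.
\end{lemma}

\begin{lemma}\label{lem-case3}
Suppose that the factors are normalized. If $R$ is hypercyclic and $T_1$ is not weakly mixing, then $T_1\times\Theta\times\Theta$ is topologically transitive.
\end{lemma}

These lemmas are proved in Paragraph \ref{par-cases}.

\begin{proof}[Proof of Theorem \ref{thm-nwm}]
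The ``if'' part follows from Theorem \ref{thm-suff} and \eqref{eq-Q}. Conversely, let $R$ be hypercyclic and not weakly mixing. By Lemma \ref{lem-case1} we can order the factors so that $T_i^*$ has an eigenvalue $\lambda_i$ for each $i\geq2$. These eigenvalues are non-zero, because the $T_i$ have dense range. So we may normalize the factors. Then $T_1$ is not weakly mixing, by Lemma \ref{lem-case2}, and Lemma \ref{lem-case3} gives (C2).
\end{proof}

\subsection{Proof of Lemma \ref{lem-alt}}\label{par-alt}

For each $i$, let $(p_{i,m})_{m\geq1}$ be an increasing sequence of seminorms defining the topology of $X_i$. Let $(E_{i,m})_{m\geq1}$ be an increasing sequence of non-empty finite subsets of $X_i$ with dense union.

\begin{proof}[Proof of (1)]
We measure blow-up by a version of Peetre's $K$-functional. For $t>0$, put
\[
\kappa_{i,k,m}(t)=\max_{x\in E_{i,m}}\ \inf_{y\in X_i}\big(p_{i,m}(x-T_i^{n_k}y)+t\,p_{i,m}(y)\big).
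\]
Each infimum is a finite, non-decreasing and concave function of $t$. So $\kappa_{i,k,m}$ is continuous and non-decreasing on $(0,\infty)$. It tends to $0$ as $t\to0$, because $T_i^{n_k}$ has dense range.

Fix $k$ and $m$, and let
\[
\tau_i=\sup\{t>0:\ \kappa_{i,k,m}(t)\leq1/m\}\in(0,\infty].
\]
If $\tau_1\cdots\tau_d\geq1$, we say that $k$ is \emph{$m$-good}. In that case we can choose finite numbers $0<t_i\leq\tau_i$ with product $1$, and then
\begin{equation}\label{eq-good}
t_1\cdots t_d=1\quad\text{and}\quad\kappa_{i,k,m}(t_i)\leq1/m\ \text{ for every }i.
\end{equation}
If $k$ is not $m$-good, all the $\tau_i$ are finite and we can choose $t_i>\tau_i$ with product $1$. Then
\begin{equation}\label{eq-bad}
t_1\cdots t_d=1\quad\text{and}\quad\kappa_{i,k,m}(t_i)>1/m\ \text{ for every }i.
\end{equation}

Suppose that, for every $m$, all but finitely many $k$ are $m$-good. Choose $m(k)\to\infty$ so that every large $k$ is $m(k)$-good, and let $t_{i,k}$ be given by \eqref{eq-good}. For the remaining $k$ put $t_{i,k}=1$. Let $x\in\bigcup_mE_{i,m}$. For large $k$ there is $y_k\in X_i$ with
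\[
p_{i,m(k)}(x-T_i^{n_k}y_k)+p_{i,m(k)}(t_{i,k}y_k)\leq2/m(k).
\]
Thus $x_k=t_{i,k}y_k$ satisfies $x_k\to0$ and $t_{i,k}^{-1}T_i^{n_k}x_k\to x$. Since limit graphs are closed, $(t_{i,k}^{-1}T_i^{n_k})_k$ blows up for every $i$. This contradicts the assumption.

Hence, after passing to a subsequence, there is $m$ such that no $k$ is $m$-good. Let $t_{i,k}$ be given by \eqref{eq-bad}, and write $p=p_{i,m}$. For some $x\in E_{i,m}$, the distance from $(x,0)$ to the subspace $\{(T_i^{n_k}y,y):y\in X_i\}$ exceeds $1/m$ for the seminorm
\[
N(y,y')=p(y)+t_{i,k}\,p(y')
\]
on $X_i\times X_i$. By the Hahn--Banach Theorem, some linear functional is bounded in modulus by $N$, vanishes on this subspace, and exceeds $1/m$ at $(x,0)$. It has the form $(y,y')\mapsto f_{i,k}(y)-f_{i,k}(T_i^{n_k}y')$. With $s_{i,k}=t_{i,k}^{-1}$, we obtain
\begin{equation}\label{eq-bounds}
|f_{i,k}|\leq p,\qquad|s_{i,k}T_i^{*n_k}f_{i,k}|\leq p,
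\end{equation}
and $\max_{E_{i,m}}|f_{i,k}|>1/m$. Since $X_i$ is separable, the set $\{f\in X_i^*:|f|\leq p\}$ is sequentially compact for pointwise convergence. So, along a further subsequence, $f_{i,k}\to f_i$ and $s_{i,k}T_i^{*n_k}f_{i,k}\to f_i'$ for every $i$. Finally $f_i\neq0$, because $E_{i,m}$ is finite.
\end{proof}

\begin{proof}[Proof of (2)]
We use instead
\[
\kappa_{i,k,m}(t)=\max_{x\in E_{i,m}}\ \inf_{y\in X_i}\big(p_{i,m}(x-y)+t\,p_{i,m}(T_i^{n_k}y)\big).
\]
This function is again continuous and non-decreasing, and it tends to $0$ as $t\to0$ (take $y=x$). So the alternative between \eqref{eq-good} and \eqref{eq-bad} still holds. If for every $m$ all large $k$ were $m$-good, we would obtain as above $y_k\to x$ with $t_{i,k}T_i^{n_k}y_k\to0$. All the sequences $(t_{i,k}T_i^{n_k})_k$ would then collapse, which is excluded.

Thus \eqref{eq-bad} holds for a fixed $m$ along a subsequence. We apply the Hahn--Banach Theorem with the same seminorm $N$ and the subspace $\{(y,T_i^{n_k}y):y\in X_i\}$. The resulting functional can be written as $(y,y')\mapsto t_{i,k}\big(f_{i,k}(T_i^{n_k}y)-f_{i,k}(y')\big)$. Then \eqref{eq-bounds} holds with $s_{i,k}=t_{i,k}$, and $\max_{E_{i,m}}|s_{i,k}T_i^{*n_k}f_{i,k}|>1/m$. The same extraction gives pairs $(f_i,f_i')$ with $f_i'\neq0$.
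\end{proof}

\subsection{Proofs of Lemmas \ref{lem-case1}, \ref{lem-case2} and \ref{lem-case3}}\label{par-cases}

We begin with the rank argument, which will be needed again for Theorem B.

\begin{lemma}\label{lem-rank}
Let $(u,v)\in\G(R^{n_k})$, where $u$ is a sum of $r$ elementary tensors. Let $(s_{i,k})$ be balanced, and let $(f_i,f_i')\in\G^*(s_{i,k}T_i^{n_k})$ for every $i$. For $z\in Z$ consider the matrix
\[
M(z)=\Big[\big(T_1^{*j}f_1\otimes T_2^{*l}f_2\otimes f_3\otimes\cdots\otimes f_d\big)(z)\Big]_{0\leq j,l\leq r}.
\]
Then $\det M(z)=0$ for every $z$ in the closure of the orbit of $v$.
\end{lemma}

\begin{proof}
Define $M'(z)$ in the same way from the functionals $f_i'$. For $n\geq0$ we have $(R^nu,R^nv)\in\G(R^{n_k})$, so Lemma \ref{lem-dual} gives $M(R^nv)=M'(R^nu)$. The linear map $M'$ sends elementary tensors to matrices of rank at most $1$, and $R^nu$ is a sum of $r$ elementary tensors. Hence the matrix $M(R^nv)$, of size $r+1$, has rank at most $r$. We conclude by the continuity of $\det M$.
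\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-case1}]
We may assume that $T_1^*$ and $T_2^*$ have no eigenvalue. Let $U\subset Z$ be non-empty and open, and let $W$ be an open neighbourhood of $0$. Choose $u\in U\cap Z_0$, say a sum of $r$ elementary tensors, and choose a hypercyclic vector $v\in W$. By (F1) there is $(n_k)$ with $(u,v)\in\G(R^{n_k})$. In view of Lemma \ref{lem-graph}(4), it is enough to show that $(R^{n_k})$ blows up.

Suppose that it does not. By Lemma \ref{lem-graph}(1) and (5), the assumption of Lemma \ref{lem-alt}(1) is satisfied. Along a subsequence, we get pairs $(f_i,f_i')$ as in Lemma \ref{lem-rank}, with all $f_i\neq0$. As $v$ is hypercyclic, $\det M$ vanishes on $Z$.

For $i=1,2$, the operator $P(T_i^*)$ is injective for every non-zero polynomial $P$, as one sees by factoring $P$. So the functionals $f_i,T_i^*f_i,\dots,T_i^{*r}f_i$ are linearly independent. Choose $x_{i,0},\dots,x_{i,r}\in X_i$ with $(T_i^{*j}f_i)(x_{i,l})=\delta_{j,l}$. For $i\geq3$, choose $w_i\in X_i$ with $f_i(w_i)=1$. Then $M$ maps
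\[
\sum_{j=0}^rx_{1,j}\otimes x_{2,j}\otimes w_3\otimes\cdots\otimes w_d
\]
to the identity matrix, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-case2}]
Let $U$ and $W$ be as in the previous proof. The map $Q$ is a continuous linear surjection between Fr\'echet spaces, so it is open. Hence the pairs $(u,v)$ such that $(Qu,Qv)$ is hypercyclic for $T_1\oplus T_1$ form a dense $G_\delta$ subset of $Z\times Z$. By Baire's theorem we can choose such a pair in $U\times W$, with $v$ hypercyclic for $R$.

Take $(n_k)$ with $(u,v)\in\G(R^{n_k})$. By \eqref{eq-Q} we have $(Qu,Qv)\in\G(T_1^{n_k})$, so that $\G(T_1^{n_k})=X_1\times X_1$ by Lemma \ref{lem-graph}(1). Thus $(T_1^{n_k})$ collapses and blows up.

Again it is enough to show that $(R^{n_k})$ blows up. If it does not, Lemma \ref{lem-alt}(1) gives, along a subsequence, a balanced family $(s_{i,k})$ and pairs $(f_i,f_i')\in\G^*(s_{i,k}T_i^{n_k})$ with all $f_i\neq0$. We may assume that either $s_{1,k}\geq1$ for all $k$, or $s_{1,k}\leq1$ for all $k$.

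In the first case $(s_{1,k}T_1^{n_k})$ blows up, by Lemma \ref{lem-graph}(2). Then Lemma \ref{lem-dual}(1) gives $f_1=0$, which is false. In the second case $(s_{1,k}T_1^{n_k})$ collapses, and Lemma \ref{lem-dual}(1) gives $f_1'=0$. Therefore
\[
(f_1\otimes\cdots\otimes f_d)(R^nv)=(f_1'\otimes\cdots\otimes f_d')(R^nu)=0\qquad(n\geq0).
\]
This is impossible, since a non-zero continuous functional cannot vanish on a dense orbit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-case3}]
Write $T=T_1$. This operator is hypercyclic, by \eqref{eq-Q}. Let $x,x'$ be hypercyclic vectors for $T$, and let $y,y',z,z'\in Y$. By (F1), it suffices to find one sequence $(n_k)$ such that
\begin{equation}\label{eq-goal}
(x,x')\in\G(T^{n_k})\qquad\text{and}\qquad(y_j,y_j'),\,(z_j,z_j')\in\G(T_j^{n_k})\quad(2\leq j\leq d).
\end{equation}
Consider the tensors
\[
u=Tx\otimes y+(x-Tx)\otimes z,\qquad v=Tx'\otimes y'+(x'-Tx')\otimes z'.
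\]
Since $R$ is hypercyclic, there are $(n_k)$ and $u_k\to u$ with $R^{n_k}u_k\to v$. Applying $Q$, we get $(x,x')\in\G(T^{n_k})$.

The sequence $(T^{n_k})$ does not blow up. Indeed, its limit graph would otherwise contain $(0,x')$, hence $(x,0)$, hence $X_1\times\{0\}$ by Lemma \ref{lem-graph}(1), and $T$ would be weakly mixing. We apply Lemma \ref{lem-alt}(1) to the single operator $T$. After passing to a subsequence, which we now fix, there is $(f,f')\in\G^*(T^{n_k})$ with $f\neq0$.

Fix $j\geq2$. Let $(\varphi,\varphi')$ be any element of $\G^*(T^{n_k})$, with associated sequence $(\varphi_k)$. For $\psi\in X_1^*$, let $P_\psi:Z\to X_j$ be the slice map defined by $\psi$ and by the $g_i$, $i\neq1,j$. Since $T_i^*g_i=g_i$, we have
\[
P_{\varphi_k}R^{n_k}=T_j^{n_k}P_{\psi_k},\qquad\text{where }\psi_k=T^{*n_k}\varphi_k.
\]
Evaluate this identity at $u_k$. By \eqref{eq-slice} we obtain $(P_{\varphi'}u,P_\varphi v)\in\G(T_j^{n_k})$. Moreover, Lemma \ref{lem-dual}(1) gives $\varphi'(x)=\varphi(x')$ and $\varphi'(Tx)=\varphi(Tx')$. Hence
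\begin{equation}\label{eq-comb}
\alpha\,(y_j,y_j')+\beta\,(z_j,z_j')\in\G(T_j^{n_k}),\qquad\text{where }(\alpha,\beta)=\big(\varphi(Tx'),\varphi(x'-Tx')\big).
\end{equation}

Now take $(\varphi,\varphi')=(T^{*m}f,T^{*m}f')$ with $m\geq0$. Then $(\alpha,\beta)=\Lambda(T^mx')$, where $\Lambda=(T^*f,\,f-T^*f):X_1\to\C^2$. By (F2), $f$ and $T^*f$ are linearly independent, so $\Lambda$ is onto. As $x'$ is hypercyclic, the pairs $(\alpha,\beta)$ which occur in \eqref{eq-comb} are dense in $\C^2$. Since $\G(T_j^{n_k})$ is closed, \eqref{eq-goal} follows.
\end{proof}

\section{Applications: tensor powers and multiplication operators}\label{sec-app}

\begin{proof}[Proof of Theorem A]
Parts (2) and (3) are Theorems \ref{thm-wm} and \ref{thm-nwm}. Together they give the ``only if'' part of (1). The ``if'' part is Theorem \ref{thm-suff}.
\end{proof}

The situation described in part (3) does occur.

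\begin{example}\label{ex-C2}
Let $T$ be a hypercyclic operator on $\ell^2$ which is not weakly mixing \cite{BM07}. Define $S$ on $\ell^2\oplus\C$ by $S(y,c)=(2B_0y,c)$, where $B_0$ is the backward shift. The functional $g(y,c)=c$ satisfies $S^*g=g$, and the corresponding map $\Theta$ is conjugate to the mixing operator $2B_0$. For non-empty open sets $U,V$, the set $T^n(U)$ meets $V$ for infinitely many $n$. So $T\times\Theta\times\Theta$ is transitive, and $T\otimes S$ is hypercyclic without being weakly mixing.
\end{example}

Recall that an operator is \emph{supercyclic} if the scalar multiples of the points of some orbit form a dense set. Theorem A imposes this property on the factors.

\begin{corollary}\label{cor-super}
If $R$ is hypercyclic, then at least one of the $T_i$ is supercyclic. If moreover $R$ is not weakly mixing, then all of them are.
\end{corollary}

\begin{proof}
Under (C2), $\lambda T_1$ is hypercyclic, and for $i\geq2$ some orbit of $\lambda_i^{-1}T_i$ is dense in $Y_i$. The scalar multiples of $Y_i$ are dense in $X_i$, so every factor is supercyclic.

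Under (C1), both families are balanced, so there is $i$ such that $b_{i,k}\leq a_{i,k}$ for infinitely many $k$. Along these $k$, the sequence $(a_{i,k}T_i^{n_k})$ collapses and blows up, so its limit graph is $X_i\times X_i$. Hence $\bigcup_k(a_{i,k}T_i^{n_k})^{-1}(V)$ is dense for every non-empty open set $V$. By Baire's theorem, $T_i$ is supercyclic.
\end{proof}

We turn to tensor powers.

\begin{proof}[Proof of Theorem B]
$(3)\Rightarrow(1)$ and $(3)\Rightarrow(2)$. Let $(T^{n_k})$ collapse and blow up. Then (C1) holds with constant families, which gives (1). If $x_k\to x$ and $T^{n_k}x_k\to y$, then
\begin{equation}\label{eq-sym}
x_k^{\otimes d}\to x^{\otimes d}\qquad\text{and}\qquad R^{n_k}x_k^{\otimes d}\to y^{\otimes d}\qquad\text{in }Z_s.
\end{equation}
So $(R^{n_k})$ collapses and blows up on $Z_s$, which gives (2).

\smallskip
If $g$ is an eigenvector of $T^*$, then $g^{\otimes d}$ is an eigenvector of $R^*$ which does not vanish on $Z_s$. So each of (1) and (2) implies, by (F2), that $T^*$ has no eigenvalue. In particular $T$ has dense range.

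\smallskip
$(1)\Rightarrow(3)$. Condition (C2) fails, so (C1) holds by Theorem A. After passing to a subsequence, there are indices $i,j$ such that $a_{i,k}\geq1$ and $b_{j,k}\leq1$ for all $k$. By Lemma \ref{lem-graph}(2), $(T^{n_k})$ collapses and blows up. Hence $T$ is weakly mixing.

\smallskip
$(2)\Rightarrow(3)$. We first show that $R$ is weakly mixing on $Z_s$. Let $U\subset Z_s$ be non-empty and open, and let $W$ be an open neighbourhood of $0$ in $Z_s$. Choose $u\in U$ which is a finite sum of elementary tensors, say $r$ of them. Choose $v\in W$ with dense orbit in $Z_s$, and $(n_k)$ such that $(u,v)$ belongs to the limit graph of the restrictions of the $R^{n_k}$ to $Z_s$.

Suppose that $(T^{n_k})$ does not blow up. By Lemma \ref{lem-alt}(1), applied to the single operator $T$, there is $(f,f')\in\G^*(T^{n_k})$ with $f\neq0$, along a subsequence. Apply Lemma \ref{lem-rank} with $(f_i,f_i')=(f,f')$ and $s_{i,k}=1$. It shows that $\det M=0$ on $Z_s$. The functionals $f,T^*f,\dots,T^{*r}f$ are linearly independent, so there are $x_0,\dots,x_r\in X$ with $(T^{*j}f)(x_m)=(m+1)^j$ for $0\leq j,m\leq r$. In particular $f(x_m)=1$, and
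\[
M\Big(\sum_{m=0}^rx_m^{\otimes d}\Big)=VV^{t},\qquad\text{where }V=\big[(m+1)^j\big]_{0\leq j,m\leq r}.
\]
This is a contradiction, since the Vandermonde matrix $V$ is invertible. So $(T^{n_k})$ blows up. By \eqref{eq-sym}, $(R^{n_k})$ blows up on $Z_s$, and $R$ is weakly mixing on $Z_s$ by Lemma \ref{lem-graph}(4).

Now let $(R^{m_k})$ collapse and blow up on $Z_s$. If $(f,f')\in\G^*(T^{m_k})$ along some subsequence, then Lemma \ref{lem-dual}, applied to $(0,x^{\otimes d})$ and $(x^{\otimes d},0)$, gives $f(x)^d=f'(x)^d=0$ for every $x\in X$. By Lemma \ref{lem-alt}, $(T^{m_k})$ collapses and blows up. Hence $T$ is weakly mixing.
\end{proof}

The operator of Bayart and Matheron \cite{BM07} now gives the following.

\begin{corollary}
There is a hypercyclic operator $T$ on $\ell^2$ such that, for every $d\geq2$ and every tensor completion on which $T^{\otimes d}$ is continuous, neither $T^{\otimes d}$ nor its restriction to $Z_s$ is hypercyclic.
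\end{corollary}

We come to multiplication operators. Let $X$ be a non-zero Banach space with separable dual. Following \cite{Gil}, an \emph{admissible Banach ideal} is an ideal $J$ of $\LL(X)$ with a complete norm $\Vert\cdot\Vert_J$ such that
\[
\Vert K\Vert\leq\Vert K\Vert_J,\qquad\Vert AKB\Vert_J\leq\Vert A\Vert\,\Vert K\Vert_J\Vert B\Vert,\qquad\Vert x\otimes\varphi\Vert_J=\Vert x\Vert\,\Vert\varphi\Vert,
\]
and in which the finite rank operators are dense. Here $x\otimes\varphi$ is the operator $y\mapsto\varphi(y)x$. The nuclear operators and the norm closure of the finite rank operators are examples. So are the Schatten classes $S_p$, $1\leq p<\infty$, on a Hilbert space.

\begin{corollary}\label{cor-ideal}
Let $A,B\in\LL(X)$, and let $J$ be an admissible Banach ideal. The map $K\mapsto AKB$ is hypercyclic on $J$ if and only if the pair $(A,B^*)$ satisfies {\rm(C1)} or {\rm(C2)}. It is weakly mixing if and only if this pair satisfies {\rm(C1)}. In particular, neither property depends on $J$.
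\end{corollary}

\begin{proof}
The finite rank operators form the space $X\otimes X^*$, and (T1) holds. For $f\in X^*$ and $\xi\in X^{**}$, the functional $f\otimes\xi$ is $K\mapsto\xi(K^*f)$, whose norm on $J$ is at most $\Vert f\Vert\,\Vert\xi\Vert$. So (T2) holds as well. Since $A(x\otimes\varphi)B=Ax\otimes B^*\varphi$, Theorem A applies.
\end{proof}

Let $H$ be a separable infinite dimensional Hilbert space, and let $T^\dagger$ denote the Hilbert space adjoint of $T$. By Corollary \ref{cor-ideal}, if $K\mapsto AKB$ has a dense orbit in the compact operators on $H$, then it has one in the trace class. For conjugations, which were studied in \cite{Pet}, the answer is as simple as for tensor squares.

\begin{corollary}\label{cor-conj}
The map $K\mapsto TKT^\dagger$ is hypercyclic on an admissible Banach ideal of $\LL(H)$ if and only if $T$ satisfies the Hypercyclicity Criterion.
\end{corollary}

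\begin{proof}
The two factors are $T$ and $S=(T^\dagger)^*$. They are intertwined by the antilinear isometry $y\mapsto\langle\cdot,y\rangle$ of $H$ onto $H^*$. So $T^*$ has an eigenvalue if and only if $S^*$ has one, which excludes (C2) by (F2). Also, for positive $c_k$, the sequence $(c_kS^{n_k})$ collapses, or blows up, exactly when $(c_kT^{n_k})$ does. As in the proof of Theorem B, it follows that (C1) is equivalent to the weak mixing of $T$.
\end{proof}

An operator is \emph{chaotic} if it is hypercyclic and has a dense set of periodic points. In contrast with hypercyclicity, this property does depend on the completion.

\begin{example}\label{ex-chaos}
By \cite{GE}, a unilateral backward shift with bounded positive weights $\omega_n$ is chaotic on $\ell^p$ if and only if $\sum_n(\omega_1\cdots\omega_n)^{-p}<\infty$. Let $T$ be the backward shift on $\ell^2$ with weights $w_n=\sqrt{(n+1)/n}$. It satisfies the Hypercyclicity Criterion, so $R:K\mapsto TKT^\dagger$ is hypercyclic on $S_1$ and on $S_2$. On each diagonal at distance $j\geq0$ from the main one, $R$ acts on the matrix of $K$ as the backward shift with weights $\omega_n=w_nw_{n+j}$, and
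\[
\omega_1\cdots\omega_n=\sqrt{(n+1)(n+j+1)/(j+1)}.
\]
All these shifts are chaotic on $\ell^2$, so $R$ is chaotic on $S_2$. The shift with $j=0$ is not chaotic on $\ell^1$. Taking the main diagonal maps $S_1$ continuously onto $\ell^1$ and intertwines $R$ with this shift. So $R$ is not chaotic on $S_1$.
\end{example}

\section{Open questions}\label{sec-open}

Example \ref{ex-chaos} shows that an analogue of Theorem A for chaos has to take the completion into account.

\begin{question}
For which $A,B\in\LL(H)$ is $K\mapsto AKB$ chaotic on $S_p$, or on the compact operators?
\end{question}

Lemma \ref{lem-rank} depends on the fact that $R$ does not increase the rank of a tensor. This is no longer true for sums of tensor products, and in particular for the generalised derivations studied in \cite{Gil}.

\begin{question}
Suppose that $T\otimes I+I\otimes S$ is hypercyclic, and that neither $T^*$ nor $S^*$ has an eigenvalue. Is $T\otimes I+I\otimes S$ weakly mixing?
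\end{question}

Finally, our arguments use metrizability and Baire's theorem, and they do not cover the original setting of \cite{Chan}.

\begin{question}
For which $A,B\in\LL(H)$ does $K\mapsto AKB$ have an orbit which is dense in $\LL(H)$ for the strong operator topology?
\end{question}

\end{document}
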